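\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Roman{oldthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[H\"older invariance of formal separatrices]{Formal separatrices are H\"older invariants\\ but not topological invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

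\begin{abstract}
We prove that a bi-H\"older equivalence between germs of holomorphic foliations by curves at $(\C^n,0)$ induces a bijection between their formal separatrices. The bijection preserves indices and, in the bi-Lipschitz case, equisingularity classes. For homeomorphisms no such bijection need exist, in any dimension $n\geq3$ and any multiplicity. We also show that topologically conjugate parabolic germs of $(\C^2,0)$ need not be equisingular.
\end{abstract}

\maketitle

\section{Introduction}

Zariski \cite{Z} proved that the topology of a plane curve determines its desingularization. Camacho, Lins Neto and Sad \cite{CLS} carried this over to holomorphic foliations, using their convergent separatrices:

\begin{oldthm}\label{cls}
A topological equivalence between foliations by curves with isolated singularity at $(\C^n,0)$ maps each convergent separatrix onto a convergent separatrix of the same index. If $n=2$ and one of the foliations is a generalized curve, the two foliations are equisingular.
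\end{oldthm}

A general foliation also has divergent separatrices. They are not subsets of $\C^n$, so a homeomorphism has no evident action on them. Mol and Rosas \cite{MR} single this out as a main obstacle to extending Theorem \ref{cls}, and they overcome it for smooth maps of the plane:

\begin{oldthm}\label{mr}
A $C^\infty$ equivalence between foliations at $(\C^2,0)$ induces a bijection between their formal separatrices. Corresponding finite unions of separatrices are equisingular.
\end{oldthm}

This is the key step in their proof that foliations of second type are $C^\infty$ equisingular. It applies the Taylor series of the equivalence to the separatrix, and it uses the reduction of singularities in dimension two. Two questions arise. How much regularity does the correspondence really need? Does it exist for every topological equivalence? We show first that neither derivatives nor desingularization are needed.

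\begin{mainthm}\label{A}
Let $h$ be a bi-H\"older equivalence between germs $\F$ and $\F'$ of holomorphic foliations by curves at $(\C^n,0)$, $n\geq 2$, with arbitrary singular sets.
\begin{enumerate}
\item For each formal separatrix $S$ of $\F$ there is a unique formal separatrix $h_*S$ of $\F'$ that has contact of infinite order with the image of $S$ under $h$ (see Definition \ref{flat}).
\item The map $h_*\colon\Sep(\F)\to\Sep(\F')$ is a bijection and preserves the index. It sends a convergent separatrix $S$ to $h(S)$, and divergent separatrices to divergent ones.
\item If $h$ is bi-Lipschitz, then $S_1\cup\dots\cup S_r$ and $h_*S_1\cup\dots\cup h_*S_r$ are equisingular for all $S_1,\dots,S_r\in\Sep(\F)$.
\end{enumerate}
\end{mainthm}

Items (1) and (2) apply in particular to quasiconformal equivalences. The second question has a negative answer from dimension three on. It remains negative for conjugacies that have any prescribed logarithmic modulus of continuity and any prescribed order of tangency to the identity.

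\begin{mainthm}\label{B}
Let $n\geq3$, $\nu\geq1$ and $N\geq1$. There are polynomial vector fields $X_b$, $b\in\C$, with an isolated singularity of multiplicity $\nu$ at $0\in\C^n$, and homeomorphisms $H_b$ of $(\C^n,0)$ conjugating the complex flow of $X_0$ to that of $X_b$, such that:
\begin{enumerate}
\item $X_0$ has infinitely many divergent separatrices, and $X_b$ has only finitely many if $b\neq0$;
\item $H_b$ depends continuously on $b$, is $C^\infty$ outside a hyperplane, and satisfies $H_b(p)=p+O(|p|^N)$;
\item $H_b$ and $H_b^{-1}$ have modulus of continuity $O(|\log\delta|^{-N})$.
\end{enumerate}
\end{mainthm}

By Theorem \ref{A}, the foliations defined by $X_0$ and $X_1$ are not bi-H\"older equivalent. The same mechanism places infinitely many equisingularity classes in one topological class. It also shows that the equisingularity statement of Theorem \ref{cls} has no analogue for plane diffeomorphisms tangent to the identity. Put
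\[
W_{\alpha,b}=x^4\,\partial_x+z\big[(3-\alpha)x^3+(\alpha+bx)z\big]\,\partial_z ,
\]
where either $0<\alpha\leq1$ and $b=0$, or $\alpha=1$ and $b\in\C$.

\begin{mainthm}\label{C}
\begin{enumerate}
\item The time-one maps of the vector fields $W_{\alpha,b}$ are all topologically conjugate at $(\C^2,0)$.
\item The complex flows of the vector fields $W_{\alpha,b}+3(y-x^3)\partial_y$ are all topologically conjugate at $(\C^3,0)$.
\end{enumerate}
However, $W_{\alpha,b}$ is a generalized curve with three separatrices if $\alpha\notin\mathbb Q$. It has two separatrices and is not of second type if $b\neq0$. If $b=0$ and $\alpha=p/q$ in lowest terms, it has infinitely many separatrices, all but finitely many of multiplicity $q$. The vector field in (2) has in each case one more formal separatrix, with the same multiplicities for the others.
\end{mainthm}

Earlier work on equivalences of low regularity concerns mainly the algebraic multiplicity. Rosas proved its invariance under $C^1$ equivalences in any dimension \cite{R1} and under bi-Lipschitz equivalences in the plane \cite{R2}. C\^amara, Reis and Sampaio \cite{CRS} obtained partial topological results from convergent separatrices. We do not settle Mattei's question on the topological invariance of the multiplicity, which is constant in our families. Our counterexamples also say nothing about topological equivalences of foliations in dimension two.

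The proof of Theorem \ref{A} starts, as in \cite{MR}, from true leaves asymptotic to a formal separatrix. Following the distortion of complex time under $h$ is an idea of \cite{R2}. Recovering a formal series from holomorphic maps with flat differences is modelled on the classical theorem of Ramis and Sibuya. The new difficulty is that $h$ destroys the complex structure of the parameter disc, which has to be rebuilt. Theorems \ref{B} and \ref{C} rest on the Stokes phenomenon of Euler's equation. Stokes phenomena were used in \cite{BKRR} to separate formal from holomorphic first integrals in $\C^3$, and \cite{PR} shows that complete integrability is not a topological invariant there.

Section \ref{defs} fixes the definitions, and Section \ref{sectors} covers a separatrix by sectorial leaves. In Section \ref{corr} we glue their images and extract a formal curve. Section \ref{proofA} completes the proof of Theorem \ref{A}. In Section \ref{logs} we construct a single-valued logarithm along the leaves of Euler's equation. It is used in Sections \ref{proofB} and \ref{proofC} to prove Theorems \ref{B} and \ref{C}.

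\section{Foliations, separatrices and equisingularity}\label{defs}

A foliation $\F$ at $(\C^n,0)$ is given by a holomorphic vector field $X$ with $X(0)=0$ whose zero set $\Sing(\F)$ has codimension at least two. Its \emph{multiplicity} is the order of $X$ at $0$. A \emph{topological equivalence} is a germ of homeomorphism $h$ of $(\C^n,0)$ carrying singular set onto singular set and leaves onto leaves. It is \emph{bi-H\"older} if $h$ and $h^{-1}$ are H\"older continuous, with any positive exponent. It is a \emph{conjugacy} if it commutes with the local flows.

A \emph{formal branch} $S$ is a primitive parametrization $\hat\gamma\in(s\,\C[[s]])^n$, taken up to formal change of parameter. The order of $\hat\gamma$ is the multiplicity of $S$. The branch is a \emph{separatrix} of $\F$ if
\[
X\circ\hat\gamma=\hat a\,\frac{d\hat\gamma}{ds}
\]
for a non-zero series $\hat a$. Branches contained in $\Sing(\F)$ are thus excluded. The \emph{index} of $S$ is $\ind S=\ord\hat a\geq1$. We write $\Sep(\F)$ for the set of all separatrices, convergent or not.

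A quantity is \emph{flat} in $s$ if it is $O(|s|^N)$ for every $N$.

\begin{defn}\label{flat}
Two germs of sets $A,B$ at $0\in\C^n$ have \emph{contact of infinite order}, written $A\approx B$, if $\dist(p,B)$ is flat in $p\in A$ and $\dist(p,A)$ is flat in $p\in B$. A \emph{realization} $|S|$ of a formal branch is the image of a small disc under a $C^\infty$ map with Taylor series $\hat\gamma$. It exists by Borel's theorem and is unique up to $\approx$. Item (1) of Theorem \ref{A} means that $h(|S|)\approx|h_*S|$.
\end{defn}

Bi-H\"older homeomorphisms preserve the relation $\approx$. Moreover $|S_1|\approx|S_2|$ implies $S_1=S_2$. Indeed, if $S_1\neq S_2$, some formal series vanishes on $S_1$ but not on $S_2$. A $C^\infty$ function with this Taylor series is flat on $|S_1|$ but not on $|S_2|$.

Two finite unions of branches are \emph{equisingular} if their generic plane projections are equisingular in the sense of Zariski. For convergent curves this is the bi-Lipschitz classification \cite{PT,NP}. Given distinct branches $S_1,\dots,S_r$, choose a linear coordinate $x$ transversal to all of them. Let $\gamma_{ik}(x)$, $1\leq k\leq m_i$, be the Puiseux expansions of $S_i$. For $a>1$ put
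\[
N_{ij}(a)=\#\{\,l:\ \ord_x(\gamma_{ik}-\gamma_{jl})>a\,\},
\]
which does not depend on $k$. A generic plane projection leaves these orders unchanged. The function $N_{ii}$ gives the multiplicity and the characteristic exponents of the projection of $S_i$. For $i\neq j$, the last jump of $N_{ij}$ is the order of coincidence of the two projections, and $N_{ij}=0$ when their tangents differ. Hence \emph{the functions $N_{ij}$ determine the equisingularity class}.

\section{Sectorial leaves}\label{sectors}

We use the following existence theorem \cite{RS}. It is also a consequence of multisummability \cite{Br}.

\begin{thm}\label{ramis}
Let $f$ be holomorphic near $0\in\C\times\C^k$ and let $p\geq1$. Let $\hat v\in(s\,\C[[s]])^k$ be a formal solution of $s^p\,dv/ds=f(s,v)$. Then every direction lies in an open sector with vertex $0$ on which the system has a holomorphic solution with asymptotic expansion $\hat v$.
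\end{thm}

Fix $S\in\Sep(\F)$, of multiplicity $m$. In suitable linear coordinates it has a parametrization $\hat\gamma=(s^m,\hat w)$. Write $X=(X_1,X_w)$ accordingly. The series $X_1\circ\hat\gamma=ms^{m-1}\hat a$ has finite order $e$. Let $w_M$ be the truncation of $\hat w$ at a degree $M>e$, and substitute $w=w_M+s^Mv$ in
\[
X_1(s^m,w)\,\frac{dw}{ds}=ms^{m-1}X_w(s^m,w).
\]
Since $X_1(s^m,w_M+s^Mv)$ is $s^e$ times a unit, we obtain a system as in Theorem \ref{ramis}.

By compactness of the circle there is therefore $J\geq8$ with the following property. Put $\theta=2\pi/J$ and
\[
V_j=\{0<|s|<r_0,\ |\arg s-j\theta|<2\theta\},\qquad j\in\mathbb Z/J .
\]
Then there are holomorphic maps $\gamma_j\colon V_j\to\C^n$ such that each $\gamma_j$ has first component $s^m$, takes its values in a leaf, and is uniformly asymptotic to $\hat\gamma$, together with its derivative. The differences $\gamma_{j+1}-\gamma_j$ are flat, and $\bigcup_j\gamma_j(V_j)\approx|S|$.

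From now on $C$ denotes a large constant that may change from line to line. All estimates hold for $|s|$ small, so multiplicative constants can be absorbed in exponents. Since $|X(\gamma_j(s))|$ is comparable to at least $|s|^e$ and $X$ is Lipschitz,
\begin{equation}\label{e1}
|s|^C\leq\dist(\gamma_j(s),\Sing(\F))\leq|\gamma_j(s)|\leq|s|^{1/C}.
\end{equation}

\section{Correspondence of separatrices by a H\"older equivalence}\label{corr}

Let $h$ be a bi-H\"older equivalence from $\F$ to $\F'$, and let $Y$ define $\F'$. This section is devoted to the following result.

\begin{thm}\label{exist}
There is $S'\in\Sep(\F')$ such that $h(|S|)\approx|S'|$.
\end{thm}

Let $\psi_\tau$ be the flow of $Y$. There is $\tau_0>0$ such that $\|D\psi_\tau-I\|\leq1/2$ near $0$ for $|\tau|\leq\tau_0$. Since $d\psi_\tau(q)/d\tau=D\psi_\tau(q)Y(q)$, we get
\begin{equation}\label{flow}
\tfrac12|\tau-\tau'|\,|Y(q)|\leq|\psi_\tau(q)-\psi_{\tau'}(q)|\leq2|\tau-\tau'|\,|Y(q)|
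\end{equation}
for $|\tau|,|\tau'|\leq\tau_0$. In particular, consider a path in a leaf that starts at $q$ and has diameter less than $\tau_0|Y(q)|/2$. It cannot reach the boundary of the plaque $\{\psi_\tau(q):|\tau|<\tau_0\}$, so it stays in this plaque.

Put $f_j=h\circ\gamma_j$. By \eqref{e1} and the \L ojasiewicz inequality for $Y$,
\begin{equation}\label{e2}
|s|^C\leq|f_j(s)|\leq|s|^{1/C},\qquad|Y(f_j(s))|\geq|s|^C,\qquad f_{j+1}-f_j\ \text{is flat}.
\end{equation}
The continuous map $f_j$ sends the simply connected set $V_j$ into a leaf. So there is a continuous function $T_j\colon V_j\to\C$ such that
\begin{equation}\label{time}
f_j(s'')=\psi_{T_j(s'')-T_j(s')}(f_j(s'))
\end{equation}
whenever $s'$ and $s''$ are close enough. Let $V_j^0\subset V_j$ be the sector $|\arg s-j\theta|\leq3\theta/2$.

\begin{lem}\label{chart}
There is $B\geq2$ with the following property. Let $s\in V_j^0$ be small, and let $D_s$ be the closed disc with centre $s$ and radius $|s|^B$. For $s',s''\in D_s$, equation \eqref{time} holds, $|T_j(s'')-T_j(s')|\leq|s|$, and
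\begin{equation}\label{holder}
|s|^C|s'-s''|^C\leq|T_j(s')-T_j(s'')|\leq|s|^{-C}|s'-s''|^{1/C}.
\end{equation}
Moreover $T_j(D_s)$ contains the disc with centre $T_j(s)$ and radius $|s|^C$.
\end{lem}

\begin{proof}
The image under $f_j$ of the segment $[s',s'']$ has diameter at most $|s'-s''|^{1/C}$. For $B$ large, \eqref{e2} shows that it lies in the plaque of $f_j(s')$, which gives \eqref{time}. The upper bounds then follow from \eqref{flow} and \eqref{e2}.

The first component of $\gamma_j$ is $s^m$, so $|\gamma_j(s')-\gamma_j(s'')|\geq|s|^m|s'-s''|$. As $h^{-1}$ is H\"older, \eqref{flow} gives the lower bound. Thus $T_j$ is injective on $D_s$, and $T_j(\partial D_s)$ is at distance at least $|s|^C$ from $T_j(s)$. The last assertion follows from invariance of domain.
\end{proof}

\begin{lem}\label{trans}
There are constants $c_j$ and, for $|s|$ small, topological embeddings $\sigma_j\colon V_j^0\cap V_{j+1}^0\to V_{j+1}$ such that
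\[
T_{j+1}\circ\sigma_j=T_j+c_j .
\]
The differences $\sigma_j(s)-s$ and $f_{j+1}\circ\sigma_j-f_j$ are flat.
\end{lem}

\begin{proof}
Let $s,s'\in V_j^0\cap V_{j+1}^0$ with $s'\in D_s$, and put $\Delta_i=T_i(s')-T_i(s)$ for $i=j,j+1$. By \eqref{time} and \eqref{e2}, the points $\psi_{\Delta_j}(f_j(s))$ and $\psi_{\Delta_{j+1}}(f_j(s))$ are at flat distance from each other. By \eqref{flow} and \eqref{e2}, $\Delta_{j+1}-\Delta_j$ is flat.

Any two points of the sector with moduli in $[r/2,r]$ are joined by at most $r^{-C}$ such steps. Summing over dyadic values of $r$, we find that $T_{j+1}-T_j$ has a limit $c_j$ at $0$, and that $T_{j+1}-T_j-c_j$ is flat.

By Lemma \ref{chart} there is a unique $\sigma_j(s)\in D_s$ with $T_{j+1}(\sigma_j(s))=T_j(s)+c_j$. It depends continuously on $s$, and $\sigma_j(s)-s$ is flat by \eqref{holder}. Hence $f_{j+1}\circ\sigma_j-f_j$ is flat too. If $\sigma_j(s)=\sigma_j(s')$, then $s'\in D_s$ and $T_j(s)=T_j(s')$, so $s=s'$.
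\end{proof}

We now glue the sectors by the maps $\sigma_j$. Let $R_j$ be the segment of the ray $\arg s=(j+\frac12)\theta$ with $|s|$ at most some small $r_1$. The simple arcs $\sigma_{j-1}(R_{j-1})$ and $R_j$ lie in $V_j^0$, are disjoint, and both end at $0$. Join their other ends by an arc in $V_j^0$, so that together with $0$ they bound a closed topological disc $Q_j$ (Schoenflies). Glue $Q_j$ to $Q_{j+1}$ along $R_j$ by $\sigma_j$. The result is a closed disc with $0$ as an interior point. Let $A$ be its interior with $0$ removed. Everything below takes place near the end of the annulus $A$ at $0$.

The embedding $\sigma_j$ is at flat distance from the identity. So it maps the side of $R_j$ exterior to $Q_j$ into $Q_{j+1}$, and its image contains every slightly narrower sector near $0$. Therefore the identity of $Q_j$ extends, by $\sigma_j$ on one side and $\sigma_{j-1}^{-1}$ on the other, to an embedding of the sector $|\arg s-j\theta|<3\theta/4$ onto an open set $A_j\subset A$.

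We regard $T_j$ and $f_j$ as defined on $A_j$. The $T_j$ are local charts whose transitions are translations. They make $A$ a Riemann surface with a nowhere vanishing holomorphic form $dT$. For this structure $f_j$ is holomorphic and $df_j=Y(f_j)\,dT$.

For $a\in A_j$ let $\rho(a)$ be the modulus of its coordinate $s$. Changing $j$ changes $\rho$ by a flat amount. By Lemma \ref{chart}, for every $a$ some $A_j$ contains the disc of radius $\rho(a)^C$ about $a$ for the metric $|dT|$.

\begin{lem}\label{patch}
There is a locally Lipschitz map $g\colon A\to\C^n$, defined near the end, such that $g-f_j$ is flat in $\rho$ on $A_j$ and
\begin{equation}\label{dg}
dg=Y(g)\,dT+E,
\end{equation}
where the norm of $E$ for the metric $|dT|$ is flat in $\rho$. The end of $A$ is conformally a puncture, at which $dT$ has a pole.
\end{lem}

\begin{proof}
Put $d_j=\min(1,\dist(\cdot,A\setminus A_j))$, using the metric $|dT|$. Then $\sum_id_i\geq\rho^C$, so the functions $\chi_j=d_j/\sum_id_i$ form a partition of unity with $|d\chi_j|\leq\rho^{-C}|dT|$. Let $g=\sum_j\chi_jf_j$. Then
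\[
E=\sum_j\chi_j\,\big(Y(f_j)-Y(g)\big)\,dT+\sum_j(f_j-g)\,d\chi_j ,
\]
which is flat by Lemma \ref{trans}.

By \eqref{e2} we have $\rho^C\leq|g|\leq\rho^{1/C}$. Since $Y(0)=0$, equation \eqref{dg} gives $|dg|\leq C|g|\,|dT|$. Thus $\log|g|$ is Lipschitz for the metric $|dT|$, and it tends to $-\infty$ at the end. So the metric is complete at this end.

It is classical \cite[\S9]{O} that if a nowhere vanishing holomorphic $1$-form on an annulus defines a metric that is complete at one end, then this end is a puncture and the form is meromorphic there. Completeness forces a pole.
\end{proof}

Choose a holomorphic coordinate $u$ centred at the puncture. Write $dT=\beta(u)\,du$, where $\beta$ has a pole of order $d'+1\geq1$.

\begin{lem}\label{compare}
We have $\rho^C\leq|u|\leq\rho^{1/C}$.
\end{lem}

\begin{proof}
Follow a ray outwards in $A_j$ by steps of length $|s|^C$. By Lemma \ref{chart}, each step can be replaced by a segment of length at most $1$ for $|dT|$. So a point $a$ is at distance at most $\rho(a)^{-C}$ from a fixed compact set.

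This distance is at least a constant times $|u|^{-d'}$ if $d'\geq1$, and at least a constant times $|\log|u||$ if $d'=0$. In both cases
\[
|\log|u||\leq\rho^{-C},\qquad|u\beta(u)|\leq\rho^{-C}.
\]
By \eqref{dg} it follows that $|\partial g/\partial\bar u|\leq|g|/(|u|\log^2|u|)$. Hence $\partial g/\partial\bar u=Kg$ for a measurable matrix function $K$ with $|K|\leq1/(|u|\log^2|u|)$.

We apply the similarity principle. Let $\mathcal C$ be the Cauchy transform on the disc $|u|<r$. Splitting the integral at $|w|=2|u|$ gives
\[
\sup_{|u|<r}\int_{|w|<r}\frac{|K(w)|}{|w-u|}\,dA(w)=O\Big(\frac1{|\log r|}\Big).
\]
For small $r$, the equation $M=I+\mathcal C(KM)$ therefore has a bounded solution uniformly close to $I$. It satisfies $\partial M/\partial\bar u=KM$, so $M^{-1}g$ is holomorphic on the punctured disc. This map is non-zero and tends to $0$ at the puncture. Thus $|g|$ is comparable to a positive power of $|u|$, and the lemma follows from $\rho^C\leq|g|\leq\rho^{1/C}$.
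\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Lemma \ref{compare}, being flat in $\rho$ and being flat in $u$ are the same. So $\partial g/\partial\bar u$ is flat in $u$, and $g-\mathcal C(\partial g/\partial\bar u)$ is holomorphic on the whole disc. In the Cauchy transform insert
\[
\frac1{w-u}=\sum_{k<N}\frac{u^k}{w^{k+1}}+\frac{u^N}{w^N(w-u)} .
\]
All the resulting integrals are bounded. Hence $g$ has an asymptotic expansion $\hat g\in(u\,\C[[u]])^n$, and $\hat g\neq0$ because $|g|\geq|u|^C$.

By \eqref{dg}, the difference $g(u)-g(u/2)-\int_{u/2}^uY(g)\beta\,du$ is flat. Comparing coefficients gives
\[
\frac{d\hat g}{du}=\beta\cdot Y\circ\hat g .
\]
Write $\hat g=\hat\mu\circ\hat\kappa$, with $\hat\mu$ primitive and $\hat\kappa$ a series of order $k\geq1$. Then $\hat\mu$ parametrizes a separatrix $S'$ of $\F'$. Taking orders in the last equation, we obtain
\begin{equation}\label{indices}
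d'=k\,(\ind S'-1).
\end{equation}
A $C^\infty$ function with Taylor series $\hat\kappa$ maps neighbourhoods of $0$ onto neighbourhoods of $0$. Therefore $|S'|\approx g(A)\approx\bigcup_jf_j(A_j)\approx h(|S|)$.
\end{proof}

\section{Index and equisingularity: the proof of Theorem \ref{A}}\label{proofA}

We keep the notation of Section \ref{corr} and put $d=\ind S-1$.

\begin{lem}\label{winding}
We have $d'=d$.
\end{lem}

\begin{proof}
Let $\varphi_t$ be the flow of $X$. Consider the pairs $(p,\delta)$ where $p\notin\Sing(\F)$ lies in a small ball and $0<\delta\leq\dist(p,\Sing(\F))^{C}$. For $C$ large, the image under $h$ of the path $\varphi_t(p)$, $0\leq t\leq\delta$, lies in the plaque of $h(p)$. So
\[
h(\varphi_\delta(p))=\psi_{\tau(p,\delta)}(h(p))
\]
defines a continuous function $\tau$ with values in $\C^*$. Its domain is simply connected, because $\Sing(\F)$ has codimension at least two. Hence $\tau$ has winding number $0$ along every loop.

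Fix a small $r$, and let $\delta$ be a large power of $r$. Let $s$ run once around the circle $|s|=r$, using the chart $A_j$ between $R_{j-1}$ and $R_j$. Define $s_1$ by $\gamma_j(s_1)=\varphi_\delta(\gamma_j(s))$. Then
\[
s_1-s=c\,\delta\,s^{d+1}(1+o(1)),\qquad c\neq0 .
\]
Let $a,a_1\in A$ be the points with coordinates $s,s_1$. We have $T(a_1)-T(a)=\tau(\gamma_j(s),\delta)$, and this number has modulus at least $r^C$.

At a change of chart, the points $s_1$, $a$, $a_1$ and $\gamma_j(s)$ jump by flat amounts. We close these gaps by short segments. Along them $\tau$ changes by flat amounts, by the argument of Lemma \ref{trans}. We obtain a loop of pairs of distinct points of $A$ along which $T(a_1)-T(a)$ has winding number $0$.

Let $\epsilon=\pm1$ be the winding number of $u(a)$. It is also the orientation sign of the charts $s\mapsto u$. We compute the winding number of $u(a_1)-u(a)$ in two ways.

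First, $u(a_1)-u(a)=(T(a_1)-T(a))\,\beta(u(a))^{-1}(1+o(1))$. So the winding number is $\epsilon(d'+1)$.

Second, replace $s_1$ by $(1-\delta)s$. The displacement $s_1-s$ then makes $d$ fewer turns, so the winding number decreases by $\epsilon d$. The new loop of pairs can be deformed by moving $s_1$ radially towards $0$ until $|u(a_1)|<|u(a)|$ throughout. So its winding number is $\epsilon$. The original one is therefore $\epsilon(d+1)$.
\end{proof}

The next argument adapts to realizations the counting of sheets in small balls used in \cite{NP}.

\begin{lem}\label{sheets}
Suppose that $h$ is bi-Lipschitz and that $h(|S_i|)\approx|S_i'|$ for $i=1,\dots,r$. Then the two collections of branches have the same functions $N_{ij}$.
\end{lem}

\begin{proof}
For each collection choose a transversal coordinate $x$, and realizations on which $x=s^{m_i}$. It suffices to treat a number $a>1$ that differs from all the orders $\ord_x(\gamma_{ik}-\gamma_{jl})$ of both collections.

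Let $p\in|S_i|$ and put $\varrho=|p|$. Over the disc $|x-x(p)|<|x(p)|/2$, the set $|S_j|$ is a union of $m_j$ graphs of bounded slope, which we call sheets. Distinct sheets are at distance at least $\varrho^C$ from each other. Exactly $N_{ij}(a)$ of them pass within $o(\varrho^a)$ of $p$. The distance from $p$ to each of the others is much larger than $\varrho^a$. The same description holds for $|S_j'|$ near a point $p'\in|S_i'|$ at flat distance from $h(p)$, and $|p'|$ is comparable to $\varrho$.

On each of the $N_{ij}(a)$ near sheets choose a point $q_l$ within $\varrho^a$ of $p$. Choose $q_l'\in|S_j'|$ at flat distance from $h(q_l)$. Then $|q_l'-p'|=O(\varrho^a)$, so $q_l'$ lies on one of the $N'_{ij}(a)$ sheets near $p'$.

Suppose that two of the points $q_l'$ lie on the same sheet. They are joined in it by a path of diameter $O(\varrho^a)$. The preimage of this path under $h$ is connected, has diameter $O(\varrho^a)$, and is at flat distance from $|S_j|$. So it stays near a single sheet of $|S_j|$, which contradicts the choice of the $q_l$. Hence $N_{ij}(a)\leq N'_{ij}(a)$, and equality follows by symmetry.
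\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{exist} gives $h_*S$. It is unique because $\approx$ separates branches. For the same reason $(h^{-1})_*$ is the inverse of $h_*$. By \eqref{indices} and Lemma \ref{winding} we have $\ind S\geq\ind h_*S$, and the same inequality for $h^{-1}$ gives equality.

If $S$ is convergent, then $h(S)\setminus\{0\}$ is a connected complex curve, closed in a punctured neighbourhood of $0$. By the Remmert--Stein theorem $h(S)$ is an analytic branch, and by uniqueness it is $h_*S$. Applying this to $h^{-1}$ shows that divergent separatrices go to divergent ones. Item (3) is Lemma \ref{sheets}.
\end{proof}

\section{A single-valued logarithm along the leaves}\label{logs}

Euler's equation
\begin{equation}\label{euler}
t^2\,\frac{d\xi}{dt}=\xi-t
\end{equation}
has exactly one solution in formal Puiseux series, namely the divergent series $\hat\xi=\sum_{k\geq1}(k-1)!\,t^k$. The function $\log t$ is multivalued on this formal curve. On the true leaves near the origin it can be made single-valued, continuously from leaf to leaf.

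\begin{prop}\label{log}
There is a $C^\infty$ function $L(t,\xi)$ on $\{0<|t|<1,\ |\xi|<1\}$ such that:
\begin{enumerate}
\item $L-\log t$ is locally constant along the solutions of \eqref{euler};
\item $\re L=\log|t|$ and $|\im L-\pi|\leq3\pi/2$;
\item $|dL|\leq e^{2/|t|}$ for $|t|$ small.
\end{enumerate}
There is also a $C^\infty$ function $L_0(t)$ on $\{0<|t|<1\}$ that satisfies (2), and such that $L_0-\log t$ is locally constant along the real trajectories of $t^2\partial_t$.
\end{prop}

\begin{proof}
For $\re v\leq0$, $v\neq0$, let $E_-(v)=\int_{-\infty}^ve^w\,dw/w$, integrated along a horizontal half-line. Then $|E_-(v)|\leq1/|v|$. Let $E_+$ be the continuation of $E_-$ to $\re v\geq0$ across the negative imaginary axis. On the positive imaginary axis we have $E_+=E_-+2\pi i$.

The function
\[
c(t,\xi)=\xi e^{1/t}-E_+(1/t),\qquad\re t\geq0,
\]
is a first integral of \eqref{euler}. In our domain it satisfies $|c|<2$ when $\arg t=\pi/2$, and $|c+2\pi i|<2$ when $\arg t=-\pi/2$.

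Choose a $C^\infty$ function $\chi\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put
\[
L=\begin{cases}
\log|t|+i\arg t,&\pi/2\leq\arg t\leq3\pi/2,\\[2pt]
\log|t|+i\arg t+2\pi i\,\chi(-\im c-\pi),&-\pi/2\leq\arg t\leq\pi/2.
\end{cases}
\]
The term $\chi(-\im c-\pi)$ equals $0$ near $\arg t=\pi/2$ and $1$ near $\arg t=-\pi/2$, because $\pi-2>1$. So $L$ is well defined and $C^\infty$. Items (1) and (2) are immediate. Item (3) follows from $|dc|\leq Ce^{1/|t|}|t|^{-2}$.

To define $L_0$, replace $-\im c-\pi$ by $\im(1/t)$, which is a first integral of the real flow of $t^2\partial_t$.
\end{proof}

\section{The proof of Theorem \ref{B}}\label{proofB}

Use coordinates $(x,y,z_3,\dots,z_n)$. Put $\ell=N+1$, $t=x^\nu$, $\xi=y^\nu$ and $a=x^\nu y^{\nu-1}$. Define
\begin{multline*}
X_b=x^{\nu+1}y^{\nu-1}\,\partial_x+(y^\nu-x^\nu)\,\partial_y
+\big[(1-b\,a\,t^\ell)z_3^{\nu+1}-\ell\,a\,z_3\big]\partial_{z_3}\\
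+\sum_{j=4}^n\big[z_j^{\nu+1}-\sqrt2\,a\,z_j\big]\partial_{z_j}.
\end{multline*}
The singularity at $0$ is isolated and has multiplicity $\nu$. We have
\[
X_b(t)=\nu y^{\nu-1}t^2=\nu at,\qquad X_b(\xi)=\nu y^{\nu-1}(\xi-t),
\]
so $(t,\xi)$ follows the solutions of \eqref{euler}. With $w_j=z_j^{-\nu}$ we find
\begin{equation}\label{w}
X_b(w_3)=\nu a\,(\ell w_3+bt^\ell)-\nu,\qquad X_b(w_j)=\nu a\sqrt2\,w_j-\nu\quad(j\geq4).
\end{equation}

\subsection*{The conjugacy}
Let $\Theta=t^\ell L(t,\xi)$ for $x\neq0$, and $\Theta=0$ for $x=0$. This function is continuous, and $|\Theta|\leq|t|^N$ near $0$. By Proposition \ref{log}, it is holomorphic along each complex trajectory in $x\neq0$, with derivative $\nu a\,(\ell\Theta+t^\ell)$.

Let $H_b$ fix all coordinates except $z_3$, which is replaced by
\[
z_3\,(1+b\,\Theta z_3^\nu)^{-1/\nu}.
\]
This is the map $w_3\mapsto w_3+b\Theta$. It is a germ of homeomorphism, with inverse $H_{-b}$. By \eqref{w} it conjugates the flow of $X_0$ to that of $X_b$ where $xz_3\neq0$, and hence everywhere by continuity. Item (2) is clear.

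For item (3), take two points whose coordinates $(t,\xi)$ are at a small distance $\delta$. Suppose that one of them has $|t|\geq8/|\log\delta|$. Then $|t|\geq4/|\log\delta|$ on the segment joining them, so $|d\Theta|\leq\delta^{-1/2}$ there, and the two values of $\Theta$ differ by at most $\delta^{1/2}$. Otherwise both values have modulus at most $(8/|\log\delta|)^N$. This gives item (3).

\subsection*{The separatrices}
On the hyperplane $x=0$ the field is $y^\nu\partial_y+\sum_jz_j^{\nu+1}\partial_{z_j}$. Along a separatrix in this hyperplane, any two coordinates that do not vanish identically satisfy a relation
\[
z_i^{-\nu}-z_j^{-\nu}=\text{const},\qquad\text{or}\qquad\frac{\nu}{\nu-1}\,y^{1-\nu}-z_j^{-\nu}=\text{const}\quad(\nu\geq2).
\]
For $\nu=1$, the coordinates $y$ and $z_j$ cannot both be non-zero, since $z_j^2\,dy/dz_j=y$ has no non-zero Puiseux solution. So these separatrices are algebraic, hence convergent.

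Consider now a separatrix on which $x\not\equiv0$, and expand its coordinates in Puiseux series of $t$. Since $X_b(y)=y^\nu-x^\nu$, we have $y\not\equiv0$. So $\xi$ solves \eqref{euler}, and $y^\nu=\hat\xi(x^\nu)$. The separatrix is therefore divergent, and $(x,y)$ runs over one of $\nu$ smooth formal branches. By \eqref{w}, for each $j$ either $z_j\equiv0$ or $w_j$ is a Laurent--Puiseux solution of
\[
t\,\frac{dw_3}{dt}=\ell w_3+bt^\ell-\frac1a,\qquad t\,\frac{dw_j}{dt}=\sqrt2\,w_j-\frac1a\quad(j\geq4).
\]
The series $1/a$ has negative order and contains no term in $t^\ell$. Indeed it equals $1/t$ if $\nu=1$, and its exponents lie in $\frac1\nu+\mathbb Z$ if $\nu\geq2$.

For $j\geq4$ there is exactly one solution $w_j$. If $b\neq0$, the term $bt^\ell$ is resonant and there is no solution $w_3$. So $z_3\equiv0$, and there are finitely many divergent separatrices. If $b=0$, the solutions are $w_3=w^0+ct^\ell$, $c\in\C$, where $w^0$ has negative order. Each of them gives a Puiseux series $z_3=w_3^{-1/\nu}$ of positive order. We obtain infinitely many divergent separatrices, which proves item (1). \qed

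\section{The proof of Theorem \ref{C}}\label{proofC}

In the coordinate $\eta=1-x^3/z$, the field $W_{\alpha,b}$ reads
\begin{equation}\label{eta}
x^3\big[x\,\partial_x+(\alpha\eta+bx)\,\partial_\eta\big].
\end{equation}

\subsection*{The separatrices}
Apart from the two axes, the separatrices of $W_{\alpha,b}$ are the curves $z=x^3/(1-\eta(x))$, where $\eta$ is a Puiseux solution of $x\,d\eta/dx=\alpha\eta+bx$. For $\alpha\notin\mathbb Q$ the only solution is $\eta=0$. For $b\neq0$ there is none. For $b=0$ and $\alpha=p/q$ the solutions are $\eta=cx^{p/q}$, which give branches of multiplicity $q$ when $c\neq0$.

Three blow-ups separate the curves $z=0$ and $z=x^3$. At the point $\eta=0$ of the last divisor, the foliation is given by the bracket in \eqref{eta}. For $b=0$ there is the first integral $(z-x^3)/(zx^\alpha)$, which has order $-\alpha$ along all three divisors. So the other singularities are saddles and the point $\eta=0$ is a linear node; the foliation is a generalized curve. For $b\neq0$ the point $\eta=0$ is a Poincar\'e--Dulac node. Its blow-up has a saddle-node at a corner, so the foliation is not of second type.

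For $W_{\alpha,b}+3(y-x^3)\partial_y$, the separatrices in $x=0$ are the $y$-axis and the $z$-axis. The others are those of $W_{\alpha,b}$ with $x\not\equiv0$, lifted by $y=\hat\xi(x^3)$. This proves the last assertions of the theorem.

\subsection*{The conjugacies}
We treat items (1) and (2) together. For (1), let $U$ be a small disc with the real flow of $x^4\partial_x$, and put $\Lambda=(L_0(x^3)-i\pi)/3$. For (2), let $U$ be a small bidisc with the complex flow of $x^4\partial_x+3(y-x^3)\partial_y$, and put $\Lambda=(L(x^3,y)-i\pi)/3$. In both cases Proposition \ref{log} gives, on $U\setminus\{x=0\}$,
\[
\re\Lambda=\log|x|,\qquad|\im\Lambda|\leq\pi/2,\qquad\dot\Lambda=x^3,
\]
where the dot is the derivative along trajectories. So $\omega=xe^{-\Lambda}$ is a continuous first integral of modulus one. We shall conjugate the flow with parameters $(1,0)$ on $U\times\C$ to the flow with parameters $(\alpha,b)$.

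There are homeomorphisms $G_\omega$ of $\C$, depending continuously on $\omega$ and tending to $\infty$ uniformly at $\infty$, such that
\begin{equation}\label{G}
G_\omega(v)=v^\alpha+b\,\omega\log v\qquad\text{for }|v|\text{ large and }|\arg v|\leq2\pi/3 .
\end{equation}
If $b=0$, take $G_\omega(re^{i\vartheta})=r^\alpha e^{i\phi(\vartheta)}$, where $\phi$ is an increasing homeomorphism of $[-\pi,\pi]$ equal to $\alpha\vartheta$ for $|\vartheta|\leq2\pi/3$.

If $\alpha=1$, take $G_\omega(v)=v+b\,\omega\,\lambda(v)\log v$. Here $\lambda$ is a cut-off function supported in $\{|v|\geq R,\ |\arg v|\leq3\pi/4\}$, equal to $1$ on $\{|v|\geq2R,\ |\arg v|\leq2\pi/3\}$, with $|d\lambda|\leq C/|v|$. For $R$ large the perturbation has Lipschitz constant less than $1/2$, so $G_\omega$ is a homeomorphism.

Define $H$ to be the identity on $U$. Over a point with $x\neq0$, let it act on the fibre by
\[
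\eta\longmapsto\tilde\eta=e^{\alpha\Lambda}\big(G_\omega(\eta e^{-\Lambda})+b\,\omega\Lambda\big).
\]
For the parameters $(1,0)$, the function $\eta e^{-\Lambda}$ is a first integral. Since $b=0$ or $\alpha=1$, it follows that $\dot{\tilde\eta}=x^3(\alpha\tilde\eta+bx)$. By \eqref{eta}, $H$ conjugates the two flows.

Suppose that $|\eta-1|\leq1/4$ and $x$ is small. Then $\eta e^{-\Lambda}$ lies in the region \eqref{G}, and we get
\begin{equation}\label{near}
\tilde\eta=\eta^\alpha+bx\log\eta .
\end{equation}
So $H$ is a homeomorphism of each $\eta$-sphere that fixes $\infty$ and $1$. These are the points $z=0$ and $z=\infty$, so $H$ is a homeomorphism of each $z$-line.

Over $x=0$, let $H$ act by $z\mapsto z/\alpha$. We check continuity there. The new coordinate is
\[
\tilde z=\frac{x^3}{1-\tilde\eta}=z\,\frac{1-\eta}{1-\tilde\eta}.
\]
Let $x\to0$ and $z\to z_0$. If $z_0\neq0$, then $\eta\to1$, and \eqref{near} gives $\tilde z\to z_0/\alpha$.

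Let $z_0=0$. Where $|\eta-1|\leq1/4$, equation \eqref{near} gives $|\tilde z|\leq C|z|$. It also shows that the image of the disc $|\eta-1|\leq1/4$ contains a fixed disc about $1$. As $H$ is injective on fibres, $|\tilde z|\leq C|x|^3$ where $|\eta-1|>1/4$. In both cases $\tilde z\to0$.

Thus $H$ is continuous and injective on $U\times\C$, and it is a homeomorphism by invariance of domain. By continuity it conjugates the flows over $x=0$ as well. This proves (2). In case (1) it conjugates the real flows, and hence their time-one maps. \qed

\begin{thebibliography}{99}

\bibitem{BKRR} A. Belotto da Silva, M. Klime\v s, J. C. Rebelo and H. Reis, \emph{A remark on first integrals of vector fields}, arXiv:2110.13072.

\bibitem{Br} B. L. J. Braaksma, \emph{Multisummability of formal power series solutions of nonlinear meromorphic differential equations}, Ann. Inst. Fourier \textbf{42} (1992), 517--540.

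\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. \textbf{20} (1984), 143--174.

\bibitem{CRS} L. M. C\^amara, F. Reis and J. E. Sampaio, \emph{On the topological invariance of the algebraic multiplicity of holomorphic foliations}, arXiv:2407.09306.

\bibitem{MR} R. Mol and R. Rosas, \emph{Differentiable equisingularity of holomorphic foliations}, arXiv:1611.03004.

\bibitem{NP} W. Neumann and A. Pichon, \emph{Lipschitz geometry of complex curves}, J. Singul. \textbf{10} (2014), 225--234.

\bibitem{O} R. Osserman, \emph{A Survey of Minimal Surfaces}, second edition, Dover, 1986.

\bibitem{PT} F. Pham and B. Teissier, \emph{Fractions lipschitziennes d'une alg\`ebre analytique complexe et saturation de Zariski}, Centre de Math\'ematiques de l'\'Ecole Polytechnique, 1969.

\bibitem{PR} S. Pinheiro and H. Reis, \emph{Topological aspects of completely integrable foliations}, J. London Math. Soc. \textbf{89} (2014), 415--433.

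\bibitem{RS} J.-P. Ramis and Y. Sibuya, \emph{Hukuhara domains and fundamental existence and uniqueness theorems for asymptotic solutions of Gevrey type}, Asymptotic Anal. \textbf{2} (1989), 39--94.

\bibitem{R1} R. Rosas, \emph{The $C^1$ invariance of the algebraic multiplicity of a holomorphic vector field}, Ann. Inst. Fourier \textbf{60} (2010), 2115--2135.

\bibitem{R2} R. Rosas, \emph{Bilipschitz invariants for germs of holomorphic foliations}, arXiv:1308.3470.

\bibitem{Z} O. Zariski, \emph{On the topology of algebroid singularities}, Amer. J. Math. \textbf{54} (1932), 453--465.

\end{thebibliography}

\end{document}
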